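\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hz}{\widehat{\mathfrak z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Homogeneous geodesics on $H$-type nilmanifolds]{Homogeneous geodesics on pseudo-Riemannian $H$-type nilmanifolds: causal types and arbitrary metrics on the centre}
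\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify pseudo $H$-type nilmanifolds, for all signatures and all admissible Clifford modules, according to which of their geodesics are orbits of one-parameter isometry groups. Almost all geodesics are such orbits precisely for the real forms of the groups on Riehm's list. Exactly five families fail to be geodesic orbit although all their null and spacelike geodesics are homogeneous. We also determine the almost geodesic orbit, geodesic orbit and naturally reductive metrics that arise when the scalar product on the centre is replaced by an arbitrary one. These results extend the classification of Furutani, Markina and Nikonorov, and correct its version for non-minimal modules in signature $(1,2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A geodesic of a pseudo-Riemannian manifold is {\it homogeneous} if it is traced by a one-parameter group of isometries. The manifold is {\it geodesic orbit} (GO) if all its geodesics are homogeneous. The Riemannian theory goes back to O.~Kowalski and L.~Vanhecke \cite{KV} and is surveyed in \cite{BN}. For GO nilmanifolds with indefinite metrics see \cite{Bar,Ov,NW,CZZ}.

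In indefinite signature the GO property may fail on a thin set of geodesics only, or for one causal type only. This leads to the following notions, see \cite{Du,Bar}.

\begin{definition}
A homogeneous pseudo-Riemannian manifold is {\it almost GO} if the initial vectors of homogeneous geodesics contain an open dense subset of a tangent space. It is {\it null GO} if all its null geodesics are homogeneous. We count GO manifolds in both classes.
\end{definition}

A vector $T\neq0$ is spacelike (positive), timelike (negative) or null according as $\ip TT$ is $>0$, $<0$ or $=0$. As in \cite{DK}, the orbit that traces a null geodesic need not be affinely parametrized. All homogeneous geodesics constructed below are affinely parametrized orbits, so our theorems also hold under this stricter requirement.

Let $\fz=\R^{r,s}$, with $r$ positive and $s$ negative directions. An {\it admissible module} is a space $\fv\ne0$ with a non-degenerate scalar product and skew-symmetric operators $J_Z$, linear in $Z\in\fz$, such that $J_Z^2=-\ip ZZ\Id$. The rule $\ip{[X,Y]}{Z}=\ip{J_ZX}{Y}$ makes $\fn=\fz\oplus\fv$ a {\it pseudo $H$-type Lie algebra} with centre $\fz$ \cite{Cia}. We write $N=N_{r,s}(\fv)$ for the simply connected group and $g$ for its left invariant metric. Throughout,
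$$
m=r+s\geq1,\qquad n=\dim\fv,\qquad \omega=J_{Z_1}\cdots J_{Z_m},
$$
where $Z_1,\dots,Z_m$ is an orthonormal basis of $\fz$. After the first examples of A.~Kaplan \cite{Kap}, the positive definite case was settled by C.~Riehm.

\begin{theorem}[\cite{Rie}]\label{th.riehm}
Let $g$ be positive definite. Then $(N,g)$ is GO if and only if
\begin{equation}\tag{R}\label{R}
\begin{gathered}
m\leq3,\qquad\text{or}\qquad m\in\{5,6\},\ n=8,\\
\text{or}\qquad m=7,\ n\in\{8,16,24\}\ \text{and $\omega$ is scalar}.
\end{gathered}
\end{equation}
\end{theorem}

V.~del Barco \cite{Bar} found that the six-dimensional group $N_{1,1}$ is almost GO but not GO. K.~Furutani, I.~Markina and Yu.G.~Nikonorov \cite{FMN1} proved that for $s\geq1$ and minimal $\fv$ the GO property holds exactly when $(r,s)$ is $(0,1)$, $(1,2)$ or $(3,4)$. Their recent paper \cite{FMN2} is the closest to ours. It treats all admissible modules with $s\geq1$, and states that $N_{0,1}$ and $N_{1,2}$ are always naturally reductive, that $N_{3,4}$ is GO only for a minimal module, and that no other group is GO.

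Our first result tells, for every pseudo $H$-type group, whether generic geodesics are homogeneous and which causal types contain non-homogeneous ones. Note that condition \eqref{R} makes sense in every signature.

\begin{theorem}\label{th.main}
Let $r$, $s$ and the admissible module $\fv$ be arbitrary, and let $N=N_{r,s}(\fv)$ carry the metric $g$.

{\rm 1)} $N$ is almost GO if and only if \eqref{R} holds. Otherwise the initial vectors of homogeneous geodesics lie in a proper algebraic subset of $\fn$.

{\rm 2)} $N$ is GO if and only if one of the following holds:
\begin{itemize}
\item $s=0$ and \eqref{R} holds, the signature of $\fv$ being arbitrary;
\item $(r,s)=(0,1)$;
\item $(r,s)=(1,2)$ and $\omega$ is scalar;
\item $(r,s)=(3,4)$ and $n=8$.
\end{itemize}

{\rm 3)} In the following five cases all spacelike and all null geodesics are homogeneous, while some timelike geodesic is not:
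\begin{itemize}
\item $(r,s)=(0,2)$ or $(0,3)$, and $\fv$ is arbitrary;
\item $(r,s)=(1,4)$ or $(2,4)$, and $n=8$;
\item $(r,s)=(1,6)$ and $n=16$.
\end{itemize}

{\rm 4)} In every case not listed in {\rm 2)} or {\rm 3)}, $N$ has a non-homogeneous geodesic of each causal type that occurs in $N$.
\end{theorem}

Thus, for indefinite $g$, the null GO groups are exactly those in 2) and 3), and homogeneity of all timelike geodesics implies the GO property. For $s\geq1$, assertion 2) agrees with \cite[Theorem 2]{FMN2} except in signature $(1,2)$. There the statement of \cite{FMN2} needs a correction: if $\omega$ is not scalar, the group is neither naturally reductive nor GO (Remark~\ref{re.12}). The case $s=0$ with indefinite $\fv$ is not treated in \cite{FMN1,FMN2}. It includes GO groups $N_{7,0}(\fv)$ with $\fv$ of signature $(8,8)$ and $(16,8)$.

Our second result allows any scalar product on the centre. For an invertible self-adjoint operator $P$ on $\fz$, define a left invariant metric by
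$$
g_P(X+Z,X'+Z')=\ip X{X'}+\ip{PZ}{Z'},\qquad X,X'\in\fv,\quad Z,Z'\in\fz.
$$
The operator $P$ may have non-real eigenvalues and Jordan blocks. These are the {\it modified $H$-type} metrics of J.~Lauret \cite{Lau} and J.~Ryan \cite{Ry} whose defining quadratic form is non-degenerate. The positive definite GO metrics among them were classified in \cite[Theorem 5.10]{Lau}, see also \cite{NZ}.

\begin{theorem}\label{th.P}
Let $r$, $s$, $\fv$ and $P$ be arbitrary.

{\rm 1)} $(N,g_P)$ is almost GO if and only if one of the following holds:
\begin{itemize}
\item[(a)] $m\leq3$;
\item[(b)] $m\in\{5,6,7\}$, $n=8$, and $P$ has an eigenspace of dimension at least $5$;
\item[(c)] $m=7$, $n\in\{16,24\}$, and both $\omega$ and $P$ are scalar.
\end{itemize}

{\rm 2)} If $s=0$, then $(N,g_P)$ is GO if and only if it is almost GO. If $s\geq1$, then $(N,g_P)$ is GO if and only if $P$ is scalar and $(N,g)$ is GO.

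{\rm 3)} $(N,g_P)$ is naturally reductive if and only if either $m=1$, or $m=3$ and both $\omega$ and $P$ are scalar.
\end{theorem}

The proofs use Theorem~\ref{th.riehm}, but not the classifications in \cite{FMN1,FMN2}, and they need no computer calculation. In particular, Lemmas~\ref{le.nonnull} and~\ref{le.null} give a short coordinate-free proof that $N_{3,4}$ with $n=8$ is GO. A proof of this kind was asked for in \cite{FMN1}, and a different second proof appears in \cite{FMN2}.

In Section~\ref{se.aux} we find the isometry group of $g_P$ and reduce the problem to a linear system. Section~\ref{se.almost} proves assertion 1) of Theorem~\ref{th.main}. Section~\ref{se.small} deals with $m\leq3$ and with naturally reductive metrics, and Section~\ref{se.tot} with totally geodesic subgroups. The remaining groups satisfying \eqref{R} are studied in Sections~\ref{se.8} and~\ref{se.16}. Section~\ref{se.P} contains the restrictions on $P$, and Section~\ref{se.proofs} completes the proofs.

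\section{Auxiliary results}\label{se.aux}

Put $J_i=J_{Z_i}$, and denote adjoints by $\tau$. We extend all structures complex linearly when needed. The structure of real Clifford algebras is taken from \cite{LM}. We have
\begin{equation}\label{eq.comp}
\ip{J_ZX}{J_WX}=\ip ZW\ip XX,\qquad \ip{J_ZX}{J_ZY}=\ip ZZ\ip XY.
\end{equation}
In particular, $\fv$ is neutral if $s\geq1$. Extend $J$ linearly to $\Lambda\fz$ by
$J_{Z_{i_1}\wedge\dots\wedge Z_{i_j}}=J_{i_1}\cdots J_{i_j}$ for distinct indices. Then
$$
J_{a\wedge b}=\tfrac12[J_a,J_b]=J_aJ_b+\ip ab\Id .
$$

\begin{lemma}\label{le.cl}
Let $\alpha\in\Lambda^j\fz$ and $W\in\fz$.

{\rm 1)} $J_\alpha$ is skew-symmetric for $j\equiv1,2$ and symmetric for $j\equiv0,3\pmod4$.

{\rm 2)} $[J_W,J_\alpha]$ equals $2J_{W\wedge\alpha}$ for odd $j$, and $-2J_{\iota_W\alpha}$ for even $j$.

{\rm 3)} $J$ is injective on $\Lambda^j\fz$.
\end{lemma}

\begin{proof}
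Assertions 1) and 2) are immediate on basis elements. A product of a positive even number of distinct $J_i$ anticommutes with its first factor, so it is traceless. Hence $\tr(J_\alpha J_\beta^{-1})=0$ for distinct basis elements $\alpha,\beta$ of $\Lambda^j\fz$, which gives 3).
\end{proof}

Set
\begin{gather*}
\fh=\{(C,A)\in\so(\fz)\times\so(\fv)\mid [A,J_W]=J_{CW}\text{ for all }W\in\fz\},\\
\fh_P=\{(C,A)\in\fh\mid CP=PC\}.
\end{gather*}
We identify $(C,A)$ with $A$, which determines it. Note that $[A,J_\alpha]=J_{C\alpha}$ for $\alpha\in\Lambda\fz$. By Lemma~\ref{le.cl}, $J_{a\wedge b}\in\fh$, with
\begin{equation}\label{eq.C}
CW=2\ip aW b-2\ip bW a.
\end{equation}
So $\fh=J(\Lambda^2\fz)\oplus\fc$, where $\fc\subset\fh_P$ is the centralizer of $J(\fz)$ in $\so(\fv)$.

An indefinite nilmanifold can have isometries that fix the identity and are not automorphisms. It is shown in \cite{DBO} that this does not happen for $g$. We need the same fact for $g_P$.

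\begin{prop}\label{pr.isom}
Every isometry of $(N,g_P)$ fixing the identity is an automorphism. The isotropy algebra is $\fh_P$.
\end{prop}

\begin{proof}
We have $g_P([X,Y],Z)=\ip{J_{PZ}X}{Y}$. For $X,Y\in\fv$ and $Z,Z'\in\fz$, the standard formulas \cite{Eb,CP} give
\begin{gather*}
\nabla_XY=\tfrac12[X,Y],\qquad \nabla_XZ=\nabla_ZX=-\tfrac12J_{PZ}X,\qquad \nabla_ZZ'=0,\\
\Ric X=-\tfrac12(\tr P)X,\qquad \Ric Z=\tfrac n4PZ.
\end{gather*}
The operator $T=\Ric+\frac12(\tr P)\Id$ vanishes on $\fv$ and preserves $\fz$. Hence $\nabla_ZT=0$ and $(\nabla_XT)Z=-\frac12J_{PTZ}X$.

If $T^2=0$, then $0=\tr T=(\frac n4+\frac m2)\tr P$. In that case $T|_\fz=\frac n4P$ is invertible, a contradiction. So $\ip{PTZ}{PTZ}=\ip{P^2T^2Z}{Z}\neq0$ for some $Z$, and $J_{PTZ}$ is invertible for this $Z$. Therefore
$$
\fz=\{\xi\in\fn\mid\nabla_\xi\Ric=0\}.
$$
An isometry thus preserves the left invariant distributions $\fz$ and $\fv$, and with them the tensor $(X,Y)\mapsto[X,Y]_\fz$. If it fixes the identity, its differential there is an isometric automorphism of $\fn$. Since an isometry is determined by its $1$-jet, the first claim follows.

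Let $(C,A)$ be a $g_P$-skew derivation and put $C'=PCP^{-1}$. Then $[A,J_W]=J_{C'W}$, and $[A,J_W^2]=0$ shows that $C'\in\so(\fz)$. Also $C'P=PC\in\so(\fz)$. Hence $C'$ commutes with $P$, so $C=C'$ and $(C,A)\in\fh_P$. The converse is clear.
\end{proof}

\begin{definition}
A pair $(X,W)\in\fv\times\fz$ is {\it $P$-solvable} if there are $(C,A)\in\fh_P$ and $k\in\R$ with
\begin{equation}\label{eq.sys}
CW+kW=0,\qquad AX+kX=J_WX.
\end{equation}
For scalar $P$ we have $\fh_P=\fh$, and we simply say {\it solvable}.
\end{definition}

By Proposition~\ref{pr.isom}, the Geodesic Lemma of \cite{DK} takes the following form; see \cite[Section 3]{Bar}, \cite[Section 2]{FMN1}, and \cite{Gor} for the Riemannian prototype.

\begin{prop}\label{pr.geod}
The geodesic of $g_P$ with initial vector $X+Z$ is homogeneous if and only if $(X,PZ)$ is $P$-solvable. The orbit is affinely parametrized if and only if $k=0$.
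\end{prop}

Three consequences of \eqref{eq.sys} will be used freely. If $X$ or $W$ is non-null, then $k=0$. Pairs with $X=0$ or $W=0$ are $P$-solvable. Finally, $P$-solvability is unchanged when $X$ and $W$ are multiplied by independent non-zero numbers.

\section{Almost geodesic orbit $H$-type nilmanifolds}\label{se.almost}

\begin{lemma}\label{le.gen}
Let $\mathfrak k\subset\fh$ be a subspace. Consider the set of pairs $(X,W)$ for which $CW=0$, $AX=J_WX$ has a solution in $\mathfrak k$. Either this set or its complement lies in a proper algebraic subset of $\fn$. Which case occurs depends only on the complexifications of $\fn$, its scalar product and $\mathfrak k$.
\end{lemma}

\begin{proof}
The system is linear, with coefficients polynomial in $(X,W)$. Outside a proper algebraic subset, its matrix and its augmented matrix both have their maximal ranks. There the system is solvable if and only if these two ranks agree. The maximal ranks over $\R$ and over $\C$ are the same.
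\end{proof}

We now pass to a Riemannian real form; compare \cite{Mar,Wo}. Write $\fz=\fz_+\oplus\fz_-$ for the spans of the positive and of the negative $Z_i$. The $J_i$ generate a finite group $\Gamma$. Choose a $\Gamma$-invariant Euclidean product on $\fv$ and write $\ip XY=(QX,Y)$. By \eqref{eq.comp}, $J_i^{-1}QJ_i=\ip{Z_i}{Z_i}Q$. Let $\fv_+$ and $\fv_-$ be the sums of the eigenspaces of $Q$ with positive and with negative eigenvalues. Then $J(\fz_+)$ preserves these subspaces and $J(\fz_-)$ interchanges them. Therefore
\begin{equation}\label{eq.wick}
\fn^u=(\fz_+\oplus i\fz_-)\oplus(\fv_+\oplus i\fv_-)\subset\fn_\C
\end{equation}
is a positive definite $H$-type algebra. It has the same $m$ and $n$ as $\fn$, and $\omega^u=i^s\omega$. The complexifications of $\fh$ and $\fc$ are the same for both algebras.

\begin{prop}\label{pr.almost}
Assertion {\rm 1)} of Theorem~\ref{th.main} holds.
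\end{prop}

\begin{proof}
By Lemma~\ref{le.gen} and Theorem~\ref{th.riehm}, it suffices to show that a positive definite almost GO algebra is GO. Its isotropy group $K$ is compact. The vector field $\Xi(X,W)=(J_WX,0)$ on $\fv\times\fz$ is tangent to the $K$-orbits on a dense set, so it annihilates every $K$-invariant polynomial. These polynomials separate the orbits. Hence each integral curve of $\Xi$ stays in one orbit, and $\Xi$ is tangent to the orbits everywhere. This says that all pairs are solvable.
\end{proof}

\begin{remark}
It is asserted in \cite[Theorem 3.3]{Wo} that the GO property itself is shared by all real forms. The example in \cite{Bar} already shows that this cannot hold as stated. We use only the generic statement of Lemma~\ref{le.gen}.
\end{remark}

\section{Nilmanifolds $N_{r,s}$ with $1\leq r+s\leq3$}\label{se.small}

\begin{lemma}\label{le.cent}
Let $m\leq3$. Suppose that $s=0$, or that $(r,s)\in\{(0,2),(0,3)\}$ and $X$ is non-null. Then for every $W$ there is $A\in\fc$ with $AX=J_WX$.
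\end{lemma}

\begin{proof}
Let $\mathcal A$ be the associative algebra generated by $J(\fz)$. By Lemma~\ref{le.cl}, its symmetric elements lie in $J(\Lambda^0\fz+\Lambda^3\fz)$, so they are central. We claim that the left ideal $\{u\in\mathcal A\mid uX=0\}$ is two-sided.

If $s=0$, then $\mathcal A$ is $\C$, $\mathbb H$ or $\mathbb H\oplus\mathbb H$, and every left ideal is two-sided. In the other cases $\mathcal A$ is $M_2(\R)$ or $M_2(\C)$, hence simple. Commutators in $\mathcal A$ are skew-symmetric, so $\phi(u)=\ip{uX}{X}$ satisfies $\phi(uv)=\phi(vu)$. Thus $\{u\mid\phi(\mathcal Au)=0\}$ is a two-sided ideal. It does not contain $\Id$, so it is zero. Hence $uX=0$ implies $u=0$, and the claim is proved.

It follows that $A_0(uX)=uJ_WX$ is a well-defined $\mathcal A$-linear map on $\mathcal AX$. Since $u^\tau u$ is symmetric and central,
$$
\ip{A_0(uX)}{uX}=\ip{u^\tau uJ_WX}{X}=0.
$$
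So the form $\ip{A_0\,\cdot}{\cdot}$ on $\mathcal AX\times\fv$ extends to an alternating form on $\fv$. In other words, $A_0$ extends to some $A_1\in\so(\fv)$. For $\gamma\in\Gamma$ we have $\gamma^\tau=\pm\gamma^{-1}$, so $\gamma A_1\gamma^{-1}$ is also a skew-symmetric extension of $A_0$. The average over $\Gamma$ is the required $A$.
\end{proof}

\begin{prop}\label{pr.small}
If $m\leq3$, then $(N,g_P)$ is almost GO for every $P$, and it is GO when $s=0$. If $(r,s)\in\{(0,2),(0,3)\}$, then all spacelike and all null geodesics of $g$ are homogeneous.
\end{prop}

\begin{proof}
Since $\fc\subset\fh_P$, the case $s=0$ follows from Lemma~\ref{le.cent}. Applying that lemma to $\fn^u$, and then Lemma~\ref{le.gen} with $\mathfrak k=\fc$, gives the almost GO property for all $s$. If $r=0$ and $X+Z$ is not timelike, then $Z=0$ or $\ip XX>0$, so Lemma~\ref{le.cent} also gives the last claim.
\end{proof}

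\begin{prop}\label{pr.two}
For every module $\fv$, the group $N_{0,2}(\fv)$ has a non-homogeneous timelike geodesic, and $N_{1,1}(\fv)$ has non-homogeneous geodesics of all three causal types.
\end{prop}

\begin{proof}
In signature $(0,2)$ take $X\neq0$ with $J_2X=X$, and $W=Z_1$. Then $X$ is null and $X+W$ is timelike. A solution of \eqref{eq.sys} has $k=0$ and $C=0$, so $J_2AX=AX$. But $J_2J_1X=-J_1X\neq0$.

In signature $(1,1)$ take a null vector $U\in\fz$, a vector $0\neq X\in\ker J_U$, and any $W\notin\R U$. Then
$$
J_UJ_WX=-2\ip UWX\neq0.
$$
In particular $X\in\im J_U$ is null. Every $C\in\so(1,1)$ preserves $\R U$, so every $A\in\fh$ preserves $\ker J_U$. Thus $AX+kX$ lies in $\ker J_U$, whereas $J_WX$ does not. The vector $W$, and hence $X+W$, can have any causal type.
\end{proof}

\begin{prop}\label{pr.nr}
Assertion {\rm 3)} of Theorem~\ref{th.P} holds.
\end{prop}

\begin{proof}
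We first show that $g_P$ is naturally reductive if and only if $J(\fz)\subset\fh_P$. Sufficiency is Ovando's criterion \cite[Theorem 3.2]{Ov}: for $N\rtimes H$, with $H$ the isotropy group, it requires $[J_{PZ},J_{PZ'}]=J_{PC_ZZ'}$ with $g_P$-skew operators $C_Z$.

Conversely, a naturally reductive complement for any transitive isometry group is a subspace of $\fn\oplus\fh_P$ complementary to $\fh_P$. So it is the graph of a linear map $\xi\mapsto A_\xi$, and Proposition~\ref{pr.geod} gives $A_{X+Z}X=J_{PZ}X$. Taking $Z=0$ yields $A_XX=0$. Hence $J_{PZ}=A_Z\in\fh_P$.

The inclusion $J(\fz)\subset\fh_P$ is trivial for $m=1$. For $m\geq2$ it implies $J_1J_2=J_U$ for some $U\neq0$. This operator anticommutes with $J_1,J_2$ and commutes with $J_3,\dots,J_m$. By Lemma~\ref{le.cl}, $U$ is orthogonal to $Z_1,Z_2$ and parallel to each of $Z_3,\dots,Z_m$. So $m=3$ and $\omega$ is scalar. In that case $J(\fz)=J(\Lambda^2\fz)$, which lies in $\fh_P$ if and only if $P$ is scalar.
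\end{proof}

\begin{remark}\label{re.12}
Let $\fv_0$ be a minimal admissible module in signature $(1,2)$, so that $J_2J_3=\varepsilon J_1$ with $\varepsilon=\pm1$. On the orthogonal sum $\fv_0\oplus\fv_0$ let $Z_1,Z_2,Z_3$ act by $(J_1,J_1)$, $(J_2,J_2)$, $(J_3,-J_3)$. This module is admissible and its $\omega$ is not scalar. Take $X=(Y,Y)$ with $J_2Y=Y\neq0$, and $W=Z_1$.

A solution of \eqref{eq.sys} has $k=0$ and $A=t(\varepsilon J_1,-\varepsilon J_1)+A_0$ with $A_0\in\fc$. The operator $A_0$ preserves the eigenspaces of $J_{Z_2}$. Comparing components in the $(-1)$-eigenspace gives $t\varepsilon=1=-t\varepsilon$. So this $11$-dimensional group is not GO. Such modules are missed in \cite[Section 3.2]{FMN2}, where $\omega$ is given the same sign on all summands.
\end{remark}

\section{On totally geodesic subgroups}\label{se.tot}

In this section $P=\Id$. Let $\fz_1\subset\fz$ and $\fv_1\subset\fv$ be non-zero non-degenerate subspaces with
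$$
J(\fz_1)\fv_1\subset\fv_1,\qquad J(\fz_1^\perp)\fv_1\perp\fv_1.
$$
Then $\fn_1=\fz_1\oplus\fv_1$ is a pseudo $H$-type subalgebra, and its subgroup is totally geodesic \cite[Section 5]{FMN1}. If $\fz_1$ has signature $(r_1,s_1)$, we say that $N$ {\it contains} $N_{r_1,s_1}$. This relation is transitive. The use of such subgroups as obstructions to the GO property comes from \cite{FMN1}. We need a version for a single geodesic.

\begin{lemma}\label{le.restr}
If a pair $(X,W)\in\fv_1\times\fz_1$ is solvable in $\fn$, then it is solvable in $\fn_1$.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $\fn_1$. Given a solution $(C,A,k)$, put $C_1=\pi C|_{\fz_1}$ and $A_1=\pi A|_{\fv_1}$. These operators are skew-symmetric. For $U\in\fz_1$ the operator $J_U$ commutes with $\pi$, so $[A_1,J_U]=\pi J_{CU}=J_{C_1U}$ on $\fv_1$. Applying $\pi$ to \eqref{eq.sys} shows that $(C_1,A_1,k)$ is a solution in $\fn_1$.
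\end{proof}

\begin{lemma}\label{le.plane}
Let $a,b\in\fz$ be orthonormal and let $X_0\in\fv$ be non-null. If $\ip{J_aJ_bJ_cX_0}{X_0}=0$ for all $c\perp a,b$, then $N$ contains a group with centre $\spann\{a,b\}$.
\end{lemma}

\begin{proof}
The vectors $X_0,J_aX_0,J_bX_0,J_aJ_bX_0$ are non-null and mutually orthogonal. Their span $\fv_1$ is invariant under $J_a$ and $J_b$. Let $c\perp a,b$. The product of $J_cY$ with $Y'$, for two of these vectors $Y,Y'$, is $\pm\ip{uX_0}{X_0}$, where $u$ is one of $J_c$, $J_aJ_c$, $J_bJ_c$, $J_aJ_bJ_c$. The first three operators are skew-symmetric, and the last is covered by the hypothesis.
\end{proof}

\begin{prop}\label{pr.three}
Every $N_{0,3}(\fv)$ contains $N_{0,2}$. Every $N_{2,1}(\fv)$, and every $N_{1,2}(\fv)$ with non-scalar $\omega$, contains $N_{1,1}$.
\end{prop}

\begin{proof}
By Lemma~\ref{le.plane}, it suffices to find a non-null $X_0$ with $\ip{\omega X_0}{X_0}=0$. The operator $\omega$ is symmetric and central, and $\omega^2=(-1)^s\Id$.

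If $s$ is odd, start with a non-null $X$. Replacing $X$ by $\cos t\,X+\sin t\,\omega X$ rotates the non-zero vector $(\ip XX,\ip{\omega X}X)\in\R^2$ through the angle $-2t$. A suitable $t$ gives $X_0$. If $s=2$, the two eigenspaces of $\omega$ are mutually orthogonal non-zero admissible modules, hence neutral. Take a vector of square length $1$ in each, and let $X_0$ be their sum.
\end{proof}

\section{Nilmanifolds $N_{r,s}$ with $5\leq r+s\leq7$ and $\dim\fv=8$}\label{se.8}

Throughout this section $n=8$ and $m\in\{5,6,7\}$.

\begin{lemma}\label{le.ext}
The map $J$ extends to a $7$-dimensional orthogonal sum $\hz=\fz\oplus E_0$ for which $\fv$ is admissible. If $s=0$, then $\hz=\R^{7,0}$ and $\fv$ is definite. If $s\geq1$, then $\hz=\R^{3,4}$.
\end{lemma}

\begin{proof}
For $m=5,6$, let $E_0$ be the space of skew-symmetric operators that anticommute with $J(\fz)$. We claim that $\dim E_0=7-m$, and that $B\mapsto-B^2$ is a scalar-valued non-degenerate quadratic form on $E_0$. The claim depends only on the complexification, so we may check it for $\fn^u$. There $\fv$ is the unique irreducible module of $\Cl(\R^{5,0})=M_4(\C)$ or $\Cl(\R^{6,0})=M_8(\R)$. It is therefore the restriction of an irreducible $\Cl(\R^{7,0})$-module. The operators anticommuting with $J(\fz)$ are the products of $J_7$ with elements of the commutant, which has dimension $7-m$. So they are spanned by $J_{m+1},\dots,J_7$, and the claim follows.

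For non-null $X$, \eqref{eq.comp} shows that $\fv=\R X\oplus J(\hz)X$ is similar to $\R^{1,0}\oplus\hz$. If $\hz$ has a negative vector, then $\fv$ is neutral and $\hz=\R^{3,4}$. This is impossible when $s=0$, because then $r\geq5$.
\end{proof}

For a subspace $E\subset\hz$ and a pair $(X,W)\in\fv\times\hz$, consider the condition
\begin{equation}\tag{$*$}\label{star}
J_{a\wedge b}X=J_WX\quad\text{for some }a,b\in(E+\R W)^\perp.
\end{equation}
Suppose that $W\in\fz$ and $E=E_0\oplus\im(P-\lambda)$ with $\lambda\in\R$. Then such $a,b$ lie in $\ker(P-\lambda)\subset\fz$, so $J_{a\wedge b}\in\fh_P$ by \eqref{eq.C}. Hence \eqref{star} implies that $(X,W)$ is $P$-solvable with $k=0$.

\subsection{The case of a non-null vector $X$}

Here $J(\hz)X=X^\perp$, so the formula $J_{u\times w}X=J_{u\wedge w}X$ defines a product on $\hz$. It is the usual octonionic or split-octonionic cross product. The trilinear form
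\begin{equation}\label{eq.phi}
\ip{u\times w}{t}=-\ip{J_{u\wedge w\wedge t}X}{X}/\ip XX
\end{equation}
is alternating. For $w,w'\perp u$, the Clifford relations give
\begin{equation}\label{eq.cross}
u\times(u\times w)=-\ip uu w,\qquad \ip{u\times w}{u\times w'}=\ip uu\ip w{w'}.
\end{equation}

\begin{lemma}\label{le.nonnull}
Let $\dim E\leq2$.

{\rm 1)} If $\dim E\leq1$, or if $E$ is positive definite, then \eqref{star} holds for all $W$ and all non-null $X$.

{\rm 2)} If $W\notin E$ is non-null, then \eqref{star} holds for all $X$ outside a proper algebraic subset.
\end{lemma}

\begin{proof}
Put $V=\R W+E+W\times E$, and suppose that $V^\perp$ contains a non-null vector $b$. Let $a=(b\times W)/\ip bb$. Then $a\times b=W$ by \eqref{eq.cross}. Also $a\perp W$, and $\ip{b\times W}{e}=\ip b{W\times e}=0$ for $e\in E$. So \eqref{star} holds, and it remains to find $b$.

1) We have $\dim V^\perp\geq6-2\dim E\geq2$, which settles the case $\hz=\R^{7,0}$. Let $\hz=\R^{3,4}$. If $\dim E\leq1$, then $\dim V^\perp\geq4$, while totally isotropic subspaces have dimension at most $3$. If $E$ has a positive orthonormal basis $e,f$, then $\{e,f,e\times f\}^\perp$ is a negative definite $4$-space. It contains a vector $b\neq0$ orthogonal to $W$, $W\times e$ and $W\times f$.

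2) We may assume that $\dim E=2$. Let $e,f$ be a basis of the projection of $E$ to $W^\perp$, with Gram determinant $\delta$. Put $\varphi=\ip{W\times e}{f}$. Then $V$ is spanned by $W$ and the four vectors $e,f,W\times e,W\times f\in W^\perp$. By \eqref{eq.phi} and \eqref{eq.cross}, the Gram determinant of these four is
$$
\bigl(\ip WW\delta-\varphi^2\bigr)^2.
$$
By Lemma~\ref{le.cl}, the symmetric operator $J_{W\wedge e\wedge f}$ does not commute with all of $J(\hz)$, so it is not scalar. Hence $\varphi$ is a non-constant rational function of $X$. For generic $X$ the determinant is non-zero, and $V^\perp$ is a non-degenerate plane.
\end{proof}

\subsection{The case of a null vector $X$}

\begin{lemma}\label{le.null}
Let $\hz=\R^{3,4}$ and let $X\in\fv$ be null. Then \eqref{star} holds if $E=0$. It also holds if $E$ is positive definite, $W\perp E$ and $\ip WW\geq0$.
\end{lemma}

\begin{proof}
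Let $F=\{u\in\hz\mid J_uX\in\R X\}$. Write $J_uX=\ell(u)X$ for $u\in F$, and put $L=\ker\ell$. Then $\ip uw=-\ell(u)\ell(w)$ on $F$. So $L$ is totally isotropic and $\dim L\leq3$. By \eqref{eq.comp}, the space $\R X+J(\hz)X$ is totally isotropic, hence of dimension at most $4$. This gives $\dim F\geq4$. Therefore $\dim F=4$, $\dim L=3$ and $L=F^\perp$.

Suppose first that $E=0$ and $W\in F$. If $W\in L$, take $a=b=0$. Otherwise $W$ is non-null and $L\subset W^\perp$. Choose $0\neq a\in L$ and $b\in W^\perp$ with $\ip ab=-\ell(W)$. Then
$$
J_{a\wedge b}X=-J_bJ_aX-\ip abX=J_WX.
$$

In the remaining cases put $G=E+\R W$. We claim that $G\cap F\subset L\cap G^\perp$. If $E=0$ and $W\notin F$, then $G\cap F=0$. In the other case $G$ is positive semidefinite and $F$ is negative semidefinite. So every vector of $G\cap F$ has square length zero, and lies in the radicals of both spaces.

By the claim, both $W$ and $F$ lie in $(G\cap F)^\perp=G^\perp+L$. Hence there are $a\in(W+L)\cap G^\perp$ and $b\in F\cap G^\perp$ with $\ell(b)=1$. Since $b$ is orthogonal to $W$ and to $L$, we have $a\perp b$. Therefore $J_{a\wedge b}X=J_aJ_bX=J_aX=J_WX$.
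\end{proof}

\subsection{Consequences for the metric $g$}

\begin{prop}\label{pr.eight}
Let $n=8$, $m\in\{5,6,7\}$ and $s\geq1$. Then one of the following holds.

{\rm 1)} $(r,s)=(3,4)$, and $N$ is GO.

{\rm 2)} $(r,s)\in\{(1,4),(2,4)\}$. All spacelike and all null geodesics are homogeneous, and $N$ contains $N_{0,2}$.

{\rm 3)} $(r,s)\in\{(2,3),(3,2),(3,3)\}$, and $N$ contains $N_{1,1}$.
\end{prop}

\begin{proof}
The list of signatures follows from Lemma~\ref{le.ext}. Apply Lemmas~\ref{le.nonnull} and~\ref{le.null} with $E=E_0$. In case 1), $E_0=0$ and all pairs are solvable. In case 2), $E_0$ is positive definite. So an unsolvable pair has $X$ null and $W$ negative, and $X+W$ is timelike.

In cases 2) and 3), fix a non-null $X_0$ and its cross product. Choose orthonormal $e,f\in\hz$ with $e\in E_0\subset\spann\{e,f\}$, where $e$ is positive in case 2) and negative in case 3). The space $\spann\{e,f,e\times f\}$ has signature $(3,0)$ or $(1,2)$. So its orthogonal complement contains a vector $a$ with $\ip aa=-1$. Put $b=a\times e$. Then $b\perp a,e,f$, so $a,b\in\fz$. By \eqref{eq.cross}, $\ip bb=-\ip ee$ and $a\times b=e\perp\fz$. Now \eqref{eq.phi} shows that Lemma~\ref{le.plane} applies. The plane $\spann\{a,b\}$ has signature $(0,2)$ in case 2) and $(1,1)$ in case 3).
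\end{proof}

\section{Nilmanifolds $N_{r,s}$ with $r+s=7$ and $\dim\fv\in\{16,24\}$}\label{se.16}

Let $m=7$ and $n=8p$ with $p\in\{2,3\}$, and let $\omega$ be scalar. Since $\omega^2=(-1)^s\Id$, the number $s$ is even. Irreducible modules have dimension $8$ in signatures $(7,0)$ and $(3,4)$, and dimension $16$ in signatures $(5,2)$ and $(1,6)$. In the last two cases, therefore, $n=16$ and $\fv$ is irreducible; conversely, $n=16$ then forces $\omega$ to be scalar.

Passing through $\fn^u$, we obtain
\begin{equation}\label{eq.tensor}
\fv_\C=S\otimes\C^p,\qquad \fc_\C=\so(p,\C).
\end{equation}
Here $S=\C^8$ is an irreducible admissible module, and $\fv_\C$ carries the product of the two scalar products. We write $X=(x_1,\dots,x_p)$ with $x_i\in S$.

\begin{lemma}\label{le.su4}
Let $W$ be non-null and put $M=\spann_\C\{x_i,J_Wx_i\}\subset S$. If $M^\perp$ contains a non-null vector, then $J_\sigma X=J_WX$ for some $\sigma\in\Lambda^2W^\perp$. In particular, $(X,W)$ is solvable.
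\end{lemma}

\begin{proof}
The centralizer of $J_W$ in $\so(S)$ is $\mathfrak{gl}(4,\C)$, with centre $\C J_W$. It contains the simple $15$-dimensional algebra $J(\Lambda^2W^\perp_\C)$. This algebra must be $\mathfrak{sl}(4,\C)$, which is cut out by $\tr(RJ_W)=0$.

For a non-null $y\in M^\perp$, put $R=\ip y\cdot J_Wy-\ip{J_Wy}\cdot y$. This operator is skew-symmetric, commutes with $J_W$ and annihilates every $x_i$. Moreover,
$$
\tr(RJ_W)=-2\ip WW\ip yy\neq0.
$$
So $J_W-cR=J_\sigma$ for some $c\in\C$ and $\sigma\in\Lambda^2W^\perp_\C$. Then $J_\sigma X=J_WX$, and we may replace $\sigma$ by its real part.
\end{proof}

\begin{prop}\label{pr.70}
If $(r,s)=(7,0)$, then for all $X$ and $W$ there is $\sigma\in\Lambda^2W^\perp$ with $J_\sigma X=J_WX$. Hence $N$ is GO.
\end{prop}

\begin{proof}
The equation does not involve the scalar product of $\fv$, so we may take it to be positive definite. Then the $x_i$ can be taken real. For $W\neq0$ we have $\dim M\leq6$, so $M^\perp$ contains a real non-zero vector, and Lemma~\ref{le.su4} applies.
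\end{proof}

\begin{prop}\label{pr.16}
If $(r,s)=(1,6)$, then all spacelike and all null geodesics are homogeneous.
\end{prop}

\begin{proof}
Here $p=2$. It suffices to solve \eqref{eq.sys} in three cases.

{\it $X$ and $W$ are non-null.} We have $\dim M\leq4$. If $M^\perp$ were totally isotropic, then $M=M^\perp$, and $\ip XX=\ip{x_1}{x_1}+\ip{x_2}{x_2}=0$. So Lemma~\ref{le.su4} applies.

{\it $W$ is positive.} Form \eqref{eq.wick} with $\fz_+=\R W$, and write $X=X_++X_-$. Apply Proposition~\ref{pr.70} to $X_++iX_-$ in $\fn^u$. It gives $\sigma\in\Lambda^2(i\fz_-)=\Lambda^2W^\perp$ with
$$
J_\sigma(X_++iX_-)=J_W(X_++iX_-).
$$
Both operators are real, so $J_\sigma X_\pm=J_WX_\pm$ and $J_\sigma X=J_WX$.

{\it $W$ is null.} Choose $W'$ with $\ip W{W'}\neq0$, and put $\fz_0=\{W,W'\}^\perp\cong\R^{0,5}$. Since $J_W^2=0$ and $J_WJ_{W'}+J_{W'}J_W$ is invertible, the space $\fv_0=\im J_W=\ker J_W$ has dimension $8$. It is invariant under $J(\fz_0)$. The even Clifford algebra of $\fz_0$ is $M_2(\mathbb H)$, so $\mathrm{Spin}(\fz_0)=\mathrm{Sp}(2)$ acts on $\fv_0\cong\mathbb H^2$ in the standard way. In particular, it is transitive on rays.

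For a unit vector $b\in\fz_0$, the involution $J_b|_{\fv_0}$ anticommutes with another involution, so it has the eigenvalue $-1$. By transitivity, every $Y\in\fv_0$ satisfies $J_bY=-Y$ for some $b\in\fz_0$. Take $Y=J_WX$. Then
$$
J_{W\wedge b}X=-J_bJ_WX=J_WX,
$$
and the corresponding operator \eqref{eq.C} annihilates $W$.
\end{proof}

\begin{prop}\label{pr.big}
Under the assumptions of this section, $N_{1,6}$ contains $N_{0,2}$, while $N_{5,2}$ and $N_{3,4}$ contain $N_{1,1}$.
\end{prop}

\begin{proof}
An admissible module is an orthogonal sum of minimal ones \cite{FM}, and these have dimension $8$ in signature $(3,4)$. So we may pass to a submodule and assume $n=16$. By \eqref{eq.tensor}, $\fc=\R I$ with $I^2=\pm\Id$. In signatures $(5,2)$ and $(1,6)$ the module is irreducible, so $I^2=-\Id$.

Choose orthonormal $c,d\in\fz$ as follows. If $I^2=\Id$, take them of opposite signs. If $I^2=-\Id$, take both positive in signature $(5,2)$, and both negative otherwise. Then $(J_cJ_d)^2=I^2$, so $\Theta=J_cJ_dI$ is a symmetric involution. It anticommutes with $J_c$ and $J_d$, and it commutes with $J(\fz_1)$, where $\fz_1=\{c,d\}^\perp$.

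Hence $N$ contains the group defined by $\fz_1$ and the $8$-dimensional space $\fv_1=\ker(\Theta-\Id)$. The signature of $\fz_1$ is $(1,4)$ if $(r,s)=(1,6)$, and $(3,2)$ or $(2,3)$ otherwise. Now apply Proposition~\ref{pr.eight}.
\end{proof}

\section{Arbitrary scalar products on the centre}\label{se.P}

\begin{prop}\label{pr.rigid}
If $s\geq1$ and $(N,g_P)$ is GO, then $P$ is scalar.
\end{prop}

\begin{proof}
Suppose not. Negative vectors form a non-empty open set, so some negative $W$ is not an eigenvector of $P$. For small $t\neq0$ the vector $U=W+tPW$ is negative, so $J_U$ is diagonalizable over $\R$.

Let $X$ be an eigenvector of $J_U$, and solve \eqref{eq.sys} in $\fh_P$. Then $k=0$ and $CW=0$. Hence $CU=0$, and $A$ commutes with $J_U$. So $J_WX=AX$ lies in the same eigenspace as $X$. As $X$ was an arbitrary eigenvector, $J_{U\wedge W}=\frac12[J_U,J_W]=0$. Since $U\wedge W\neq0$, this contradicts Lemma~\ref{le.cl}.
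\end{proof}

\begin{prop}\label{pr.rank}
Let $m\geq4$ and let $(N,g_P)$ be almost GO. Then {\rm (b)} or {\rm (c)} of Theorem~\ref{th.P} holds.
\end{prop}

\begin{proof}
Since $\fh_P\subset\fh$, the metric $g$ is almost GO. So \eqref{R} holds and $m\in\{5,6,7\}$. For generic $(X,W)$ there is $(C,A)\in\fh_P$ with $CW=0$ and $AX=J_WX$.

Let $\alpha(W)\in\Lambda^j\fz_\C$, $j\in\{3,4\}$, depend polynomially on $W$. Suppose that it is annihilated by every $C$ from $\fh_P$ with $CW=0$. Then $A$ commutes with the symmetric operator $J_{\alpha(W)}$, and so
$$
\ip{J_{\alpha(W)}J_WX}{X}=\ip{J_{\alpha(W)}AX}{X}=0.
$$
This polynomial identity extends to all $(X,W)$. It says that the symmetric part $\frac12[J_{\alpha(W)},J_W]$ of $J_{\alpha(W)}J_W$ vanishes. By Lemma~\ref{le.cl}, for all $W$,
\begin{equation}\label{eq.alpha}
W\wedge\alpha(W)=0\quad\text{if }j=3,\qquad \iota_W\alpha(W)=0\quad\text{if }j=4.
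\end{equation}

First take $\alpha(W)=PW\wedge P^2W\wedge P^3W$. Then \eqref{eq.alpha} shows that the minimal polynomial of $P$ has degree at most $3$. So $P$ has at least $m/3$ invariant factors, and some $\lambda\in\C$ has geometric multiplicity at least $m/3$. Thus the rank $\rho$ of $P-\lambda$ is at most $4$.

Next take $\alpha$ constant. Then \eqref{eq.alpha} shows that $\fh_P$ has no non-zero invariant in $\Lambda^3\fz_\C$ or $\Lambda^4\fz_\C$. The space $\im(P-\lambda)$ carries the $\fh_P$-invariant non-degenerate symmetric form
$$
\bigl((P-\lambda)u,(P-\lambda)w\bigr)\mapsto\ip{(P-\lambda)u}{w}.
$$
Hence a volume element $\nu\in\Lambda^\rho\fz_\C$ of this space is invariant, and so is its Hodge dual in $\Lambda^{m-\rho}\fz_\C$. Therefore neither $\rho$ nor $m-\rho$ equals $3$ or $4$. It follows that $\rho\leq2$, and then that $m-\rho\geq5$. Since $m-\rho>m/2$, the eigenvalue $\lambda$ is real. For $n=8$ this is (b).

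Finally, let $n=8p$ with $p\geq2$, and suppose that $\rho\in\{1,2\}$. Then $J_\nu$ is skew-symmetric and non-zero on $S$. In the notation of \eqref{eq.tensor}, put
$$
\Phi(X)=\sum_{i<j}\ip{J_\nu x_i}{x_j}^2.
$$
Every element of $\fh_P$ is the sum of some $J_\sigma$ commuting with $J_\nu$ and an element of $\so(p,\C)$. Both summands annihilate $\Phi$. Hence $d\Phi_X(J_WX)=0$ for generic real pairs, and so for all complex pairs. At $X=(x_1,x_2,0,\dots)$ this reads
$$
\ip{J_\nu x_1}{x_2}\,\ip{[J_\nu,J_W]x_1}{x_2}=0\qquad\text{for all }x_1,x_2\in S.
$$
So $J_\nu$ commutes with every $J_W$, contrary to Lemma~\ref{le.cl}. Thus $\rho=0$, which gives (c).
\end{proof}

\section{Proofs of the main results}\label{se.proofs}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Assertion 1) is Proposition~\ref{pr.almost}.

Suppose that \eqref{R} fails. Then generic pairs are unsolvable, which settles the positive definite case. If $g$ is indefinite, the pairs with $\ip XX\ip WW<0$ form a non-empty open set, so one of them is unsolvable. Rescaling $X$ keeps it unsolvable and gives $X+W$ any causal type. So $N$ is as described in 4).

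Suppose that \eqref{R} holds and $s=0$. Then $N$ is GO by Proposition~\ref{pr.small}, by Lemmas~\ref{le.ext} and~\ref{le.nonnull} with $E=E_0$, and by Proposition~\ref{pr.70}.

Suppose that \eqref{R} holds and $s\geq1$. The table lists all possibilities, together with the propositions that treat them.
\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
$(r,s)$ & Module & Result & Propositions\\ \hline\hline
$(0,1)$ & any & GO & \ref{pr.nr}\\
$(1,2)$ & $\omega$ scalar & GO & \ref{pr.nr}\\
$(3,4)$ & $n=8$ & GO & \ref{pr.eight}\\ \hline
$(0,2),(0,3)$ & any & contains $N_{0,2}$ & \ref{pr.small}, \ref{pr.three}\\
$(1,4),(2,4)$ & $n=8$ & contains $N_{0,2}$ & \ref{pr.eight}\\
$(1,6)$ & $n=16$ & contains $N_{0,2}$ & \ref{pr.16}, \ref{pr.big}\\ \hline
$(1,1),(2,1)$ & any & contains $N_{1,1}$ & \ref{pr.three}\\
$(1,2)$ & $\omega$ not scalar & contains $N_{1,1}$ & \ref{pr.three}\\
$(2,3),(3,2),(3,3)$ & $n=8$ & contains $N_{1,1}$ & \ref{pr.eight}\\
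$(5,2)$ & $n=16$ & contains $N_{1,1}$ & \ref{pr.big}\\
$(3,4)$ & $n=16,24$, $\omega$ scalar & contains $N_{1,1}$ & \ref{pr.big}\\ \hline
\end{tabular}
\end{center}
In the middle block, the listed propositions also show that all spacelike and all null geodesics are homogeneous. By Proposition~\ref{pr.two} and Lemma~\ref{le.restr}, each group in the middle block has a non-homogeneous timelike geodesic. For the same reason, each group in the last block has non-homogeneous geodesics of all three types. This proves 2), 3) and 4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.P}]
The necessity in 1) is Proposition~\ref{pr.rank}. For sufficiency, case (a) is Proposition~\ref{pr.small} and case (c) is Proposition~\ref{pr.almost}. In case (b), let $\lambda$ be the given eigenvalue. The space $E=E_0\oplus\im(P-\lambda)$ has dimension at most $(7-m)+(m-5)=2$. By assertion 2) of Lemma~\ref{le.nonnull}, the $P$-solvable pairs are dense, so $g_P$ is almost GO by Lemma~\ref{le.gen}.

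Let $s=0$. In case (b), both $\fv$ and $\hz$ are definite, so assertion 1) of Lemma~\ref{le.nonnull} shows that all pairs are $P$-solvable. In cases (a) and (c), the GO property follows from Propositions~\ref{pr.small} and~\ref{pr.70}. For $s\geq1$, assertion 2) follows from Proposition~\ref{pr.rigid}, because $\fh_P=\fh$ for scalar $P$. Assertion 3) is Proposition~\ref{pr.nr}.
\end{proof}

\end{document}
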